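\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem*{main*}{Theorem}
\newtheorem*{mcorol*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rD}{D}
\DeclareMathOperator{\EN}{EN}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
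\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Maximal minors and the canonical module]{The Hilbert scheme of
determinantal varieties \\ via the canonical module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in any characteristic, of the theorem of
Faenzi and Fania on the Hilbert scheme of varieties defined by maximal
minors. It also removes the positivity hypothesis from their
birationality statement.
\end{abstract}

\maketitle

\section{Introduction}

The maximal minors of a homogeneous matrix of size $b\times a$, with
$b\le a$, define a subscheme $X$ of $\p^n$ of expected codimension
$a-b+1$. Complete intersections, rational normal scrolls and Bordiga
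surfaces are of this kind. The general theory can be found in
\cite{BV} and \cite[Appendix A2.6]{Eis}.

Moving the entries of the matrix moves $[X]$ in the Hilbert scheme, and
one would like to know whether this fills a component, and whether $X$
remembers its matrix. Codimension $2$ was treated by Ellingsrud
\cite{Ell}. Many further cases were obtained in \cite{KMMNP,KM05,KM11},
and the conjectures that emerged from this work were proved in positive
dimension, independently, by Faenzi and Fania \cite{FF} and by Kleppe
\cite{Kle}. Later developments are described in \cite{KM20}.

The purpose of this note is to derive the whole theorem of \cite{FF}
from one classical fact: the canonical module of $X$ is a symmetric
power of the cokernel of the matrix.

\medskip

Here is the setting. Let $R=\kk[x_0,\ldots,x_n]$, fix integers
$\alpha_1\le\cdots\le\alpha_a$ and $\beta_1\le\cdots\le\beta_b$, and
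put:
\[
A=\bigoplus_{j=1}^aR(-\alpha_j),\qquad
B=\bigoplus_{i=1}^bR(-\beta_i),\qquad c=a-b+1.
\]
The group $\G=\Aut(A)\times\Aut(B)$ of pairs of graded automorphisms
acts on the vector space $\bW=\Hom_R(A,B)_0$. An element $\phi$ of $\bW$
is a matrix of forms of degrees $\alpha_j-\beta_i$, and its minors of
order $b$ define a subscheme $X_\phi\subset\p^n$. By Rosenlicht's
theorem \cite{Ros}, some dense open $\G$-stable subset $\bW^\circ$ of
$\bW$ has a geometric quotient $\sY=\bW^\circ/\G$. Let $\sH$ be the
union of the components of the Hilbert scheme that pass through
$[X_\phi]$ for general $\phi$. We study the map:
\[
F:\sY\dashrightarrow\sH,\qquad [\phi]\mapsto[X_\phi].
\]

\begin{main*}
Assume $c\ge2$ and:
\begin{equation}\label{numerical}
\alpha_i\ge\beta_{i+1}\ \text{ for all } i\le b-1,\qquad
\alpha_i>\beta_i\ \text{ for some } i\le b.
\end{equation}
Then a general $\phi\in\bW$ satisfies:
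\[
\dim(X_\phi)=n-c,\qquad \codim(\sing(X_\phi),X_\phi)\ge3.
\]
Furthermore:
\begin{enumerate}[i)]
\item\label{main-i} for $n-c\ge1$, the map $F$ is generically finite,
so that $\dim(\im(F))=\dim(\sY)$;
\item\label{main-ii} for $n-c\ge2$, the map $F$ is dominant, and $\sH$
is irreducible and generically smooth, of dimension $\dim(\sY)$;
\item\label{main-iii} for $n-c\ge2$, the map $F$ is birational.
\end{enumerate}
\end{main*}

This is the main theorem of \cite{FF}, except that \eqref{main-iii} is
stated there under the additional assumption $\alpha_1>\beta_b$. Part
\eqref{main-i} is also in \cite{Kle}, and so is part \eqref{main-ii},
under a slightly stronger numerical condition. The proof yields the
dimension as well, in the form given in \cite[Remark 3.9]{Kle}.

\begin{mcorol*}
Under the hypotheses of the theorem, let $n-c\ge1$ and let $C$ be the
cokernel of a general $\phi$. Then:
\[
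\dim(\sY)=\sum_{j=1}^a\dim_{\kk}C_{\alpha_j}
-\sum_{i=1}^b\dim_{\kk}C_{\beta_i}+1.
\]
If all $\alpha_j=d\ge1$ and all $\beta_i=0$, this number is
$ab\binom{n+d}{n}-a^2-b^2+1$.
\end{mcorol*}

Let us compare our argument with the earlier ones. Faenzi and Fania
bound the sections of the normal sheaf by means of a projective bundle
and two spectral sequences, and match the bound with a separate
computation of $\dim(\sY)$. They control the fibres of $F$ through
torsion in a Picard group and the Grothendieck--Lefschetz theorem.
Kleppe compares the deformation functors of $X$ and of $C$ through a
change of rings spectral sequence and vanishing theorems for
$\Ext$-modules. His main depth estimate comes from an explicit map
between the Eagon--Northcott and Buchsbaum--Rim complexes, a method
pursued in \cite{KM16}. For the singular locus, both papers rely on
Chang's filtered Bertini theorem \cite{Cha}.

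None of these tools is needed here. Parts \eqref{main-i} and
\eqref{main-ii} are read off from the differential of
$\phi\mapsto[X_\phi]$. Its description (Proposition \ref{normal}) is in
substance due to Kleppe, and so is the idea of using the depth estimate
of Lemma \ref{mcm}, see the proof of \cite[Theorem 3.1]{Kle}. Our first
point is that this estimate follows in a few lines from the faithfulness
of the canonical module. For \eqref{main-iii} we follow \cite{FF} in
trying to recover $C$ as a root of the canonical module. Our second
point is that the first order deformations of $X$ single out the root,
because they determine a Veronese variety in the space of generators of
the canonical module. Thus \eqref{main-iii} is a consequence of the same
proposition. The singular locus is handled by counting linear
conditions.

\subsection{Structure of the paper}

Section \ref{basic} lists the classical facts that we use and studies
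the singularities of the general $X_\phi$. Section \ref{normale}
describes the normal module. In Section \ref{fibres} we recover the
matrix from the variety and conclude the proof.

\subsection{Notations and conventions}

The field $\kk$ is algebraically closed, of any characteristic. We put
$\fm=(x_0,\ldots,x_n)$, and $\eps$ is a variable with $\eps^2=0$.
Symmetric powers are denoted by $S^r$, and $\p(U)$ is the space of
hyperplanes of a vector space $U$. The ideal of minors of order $k$ of
$\phi$ is $I_k(\phi)$, with $I_0(\phi)=R$, and $\rD_{k-1}(\phi)$ is its
zero locus in $\p^n$. The empty set has infinite codimension, and a
scheme of negative dimension is empty. We abbreviate ``maximal
Cohen--Macaulay'' to MCM, and count the zero module as MCM.

\section{Basic constructions}\label{basic}

\subsection{Cokernel and canonical module}\label{facts}

Let $\phi:A\to B$ be a homogeneous matrix of size $b\times a$, with
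$b\le a$. We write $X=X_\phi$ and:
\begin{gather*}
I=I_b(\phi),\qquad J=I_{b-1}(\phi),\qquad R_X=R/I,\qquad C=\cok(\phi),\\
r=c-1,\qquad \ell=\textstyle\sum_j\alpha_j-\sum_i\beta_i.
\end{gather*}
If $I\ne R$, then $I$ has height at most $c$ \cite[Theorem 2.1]{BV}.
Suppose that the height is $c$ and that $c\ge2$. We use the following
facts, for which see \cite[Appendix A2.6]{Eis} and
\cite[Sections 3.3 and 3.6]{BH}.

\begin{enumerate}[(a)]
\item The Eagon--Northcott complex $\EN(\phi)$ and the Buchsbaum--Rim
complex are graded free resolutions of length $c$ of $R_X$ and of $C$.
Hence $R_X$ is Cohen--Macaulay and $C$ is an MCM $R_X$-module.

\item The complex $\EN$ is defined for matrices over any ring and
commutes with base change. Its $0$-th homology is the quotient by the
maximal minors. Up to twist, the transpose of its last differential is
the natural map $A\otimes S^{r-1}B\to S^rB$, whose cokernel is $S^rC$.
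So:
\begin{equation}\label{omega}
S^rC\cong\Ext^c_R(R_X,R)(-\ell),
\end{equation}
which is the canonical module of $R_X$ up to twist.

\item The canonical module of a Cohen--Macaulay ring is faithful, and it
has rank one if the ring is a domain. Its reduction modulo a regular
sequence is the canonical module of the quotient ring, up to twist.
\end{enumerate}

Finally, localize $R$ at a prime which contains $I$ but not $J$. A minor
of order $b-1$ becomes invertible, so in suitable bases:
\begin{equation}\label{local}
\phi=\id_{b-1}\oplus\,(f_1,\ldots,f_c),\qquad I=(f_1,\ldots,f_c),\qquad
C=R_X.
\end{equation}
As $I$ has height $c$, the $f_k$ form a regular sequence.

\subsection{Singularities of the general determinantal subvariety}

\begin{lem}\label{sing}
Assume $c\ge2$ and \eqref{numerical}. For general $\phi\in\bW$ we have
$\dim(X_\phi)=n-c$, and both $\rD_{b-2}(\phi)$ and $\sing(X_\phi)$ have
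codimension at least $3$ in $X_\phi$.
\end{lem}

\begin{proof}
By \eqref{numerical} we have $\alpha_i\ge\beta_i$ for all $i\le b$, with
at least one strict inequality. So $I\subset\fm$, and
$\dim(X_\phi)\ge n-c$.

Let $\rho_i$ and $\kappa_j$ be the numbers of entries of non-negative
degree in row $i$ and in column $j$. Put $p_i=\rho_i-(b-i)$ and
$q_j=\kappa_j-(j-1)$. The entry $(i,j)$ has non-negative degree whenever
$j\ge i-1$, so:
\[
p_1=c,\qquad p_i\ge c+1\ \ (i>1),\qquad
q_j\ge2\ \ (j<b),\qquad q_j\ge2-c\ \ (\text{all } j).
\]

Fix $x\in\p^n$ and expand $\phi=M_0+t_1M_1+\cdots+t_nM_n+\cdots$ in
affine coordinates centred at $x$. The entries of $M_0$ with
$\alpha_j\ge\beta_i$, together with those of $M_1,\ldots,M_n$ with
$\alpha_j>\beta_i$, are independent linear forms on $\bW$. We bound from
below the codimension in $\bW$ of each relevant condition at $x$. By the
theorem on fibre dimensions, the same bound then holds in $\p^n$ for a
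fixed general $\phi$.

A row vector $y$ whose first non-zero coordinate is $y_i=1$ depends on
$b-i$ parameters. The equation $yM_0=0$ expresses row $i$ in terms of
the later rows, so it imposes at least $\rho_i$ conditions. Hence
$x\in X_\phi$ has codimension at least $\min p_i=c$. If
$x\in\rD_{b-2}(\phi)$ there are two such vectors, with indices $i<i'$,
which gives codimension at least $p_i+p_{i'}\ge2c+1\ge c+3$.

Now let $M_0$ have rank $b-1$, with $yM_0=0$ and $i$ as above. By
\eqref{local}, the tangent space of $X_\phi$ at $x$ is cut out by the
forms $\sum_{l\ge1}(yM_lv)t_l$, where $v$ runs through the
$c$-dimensional space $\ker(M_0)$. If this tangent space has dimension
greater than $n-c$, there is thus $v\ne0$ with:
\[
yM_0=0,\qquad M_0v=0,\qquad yM_1v=\cdots=yM_nv=0.
\]
Let $v_j=1$ be its last non-zero coordinate, so that $v$ depends on
$j-1$ parameters. We solve $M_0v=0$ for the entries of column $j$
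outside row $i$, and then $yM_0=0$ for row $i$. There are three cases.
\begin{itemize}
\item If $\alpha_j<\beta_i$, these are $\rho_i+\kappa_j$ conditions.
Also $i>1$ and $j<b$, so the codimension is at least $p_i+q_j\ge c+3$.
\item If $\alpha_j>\beta_i$, these are $\rho_i+\kappa_j-1$ conditions,
and the remaining equations determine the $(i,j)$ entries of
$M_1,\ldots,M_n$. The codimension is at least $p_i+q_j-1+n>n$, so this
case does not occur for general $\phi$.
\item If $\alpha_j=\beta_i=d$, consider the constant block of $\phi$
formed by the rows with $\beta_k=d$ and the columns with $\alpha_k=d$.
Entries of negative degree vanish, so the corresponding parts of $y$ and
$v$ are non-zero vectors in its left and right kernels. For general
$\phi$ this is impossible, since the block has maximal rank. \qedhere
\end{itemize}
\end{proof}

\subsection{The map {\it F}}

Assume $n-c\ge1$. The conclusions of Lemma \ref{sing} are
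$\G$-invariant, so we may shrink $\bW^\circ$ and suppose that they hold
at all its points. By (a), the Hilbert polynomial of $X_\phi$ is
constant on $\bW^\circ$. The family is therefore flat, and we get a
$\G$-invariant morphism:
\[
f:\bW^\circ\to\Hilb(\p^n),\qquad \phi\mapsto[X_\phi],
\]
which induces $F$. Passing to affine cones adds at most the vertex to
the two loci of Lemma \ref{sing}. Hence, for $\phi\in\bW^\circ$:
\begin{equation}\label{cone}
\codim\bigl(V(J)\cup\sing(\Spec R_X),\,\Spec R_X\bigr)\ge\min(3,\,n-c+1).
\end{equation}

\section{Normal module of a determinantal subvariety}\label{normale}

In this section $\phi$ is any homogeneous matrix such that $I$ has
height $c\ge2$. Recall that the normal module $N=\Hom_R(I,R_X)$
classifies the ideals of $R[\eps]$ which lift $I$ and have
$\kk[\eps]$-flat quotient. The homomorphism attached to such an ideal
sends $s$ to the class of $s'$ whenever $s+\eps s'$ lies in the ideal
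\cite[Proposition 2.3]{Har}.

Take $\psi\in\Hom_R(A,B)$, not necessarily homogeneous. The complex
$\EN(\phi+\eps\psi)$ is an extension of $\EN(\phi)$ by itself. It is
therefore a free resolution of $R[\eps]/I_b(\phi+\eps\psi)$ over
$R[\eps]$, and this quotient is flat over $\kk[\eps]$. We obtain a map:
\[
\delta=\delta_\phi:\Hom_R(A,B)\to N.
\]
The homomorphism $\delta(\psi)$ sends each maximal minor of $\phi$ to
its derivative in the direction $\psi$, so $\delta$ is $R$-linear of
degree $0$. For $g\in\End_R(A)$ and $h\in\End_R(B)$, the matrices
$(1+\eps h)\phi(1+\eps g)$ and $\phi$ have the same ideal of minors.
Hence $\delta$ factors through:
\[
T=\frac{\Hom_R(A,B)}{\{h\phi+\phi g\}}
=\cok\bigl(\Hom_R(B,C)\xrightarrow{\,-\circ\phi\,}\Hom_R(A,C)\bigr).
\]

\begin{prop}\label{normal}
Let $q=\codim(V(J),\Spec R_X)$. The map $T\to N$ is injective if
$q\ge2$, and bijective if $q\ge3$.
\end{prop}

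The proof rests on the next lemma. Let $\iota:R_X\to\Hom_R(B,C)$ send
$1$ to the projection $B\to C$, and put $Q=\cok(\iota)$. That $\iota$ is
injective is a theorem of Buchsbaum and Eisenbud \cite{BE}. We need this
also modulo a system of parameters.

\begin{lem}\label{mcm}
The map $\iota$ is injective, and $Q$ is MCM.
\end{lem}

\begin{proof}
Let $z$ be a homogeneous $R_X$-regular sequence, possibly empty. An
element of the kernel of $\iota\otimes R_X/(z)$ annihilates $C/zC$.
Since $r\ge1$, it annihilates $S^r(C/zC)=S^rC/zS^rC$, which is faithful
over $R_X/(z)$ by (b) and (c). So $\iota\otimes R_X/(z)$ is injective,
and in particular so is $\iota$.

Now let $z$ be a system of parameters. As $\Hom_R(B,C)$ is MCM, the long
exact sequence of Koszul homology gives
$\HH_1(z;Q)=\ker(\iota\otimes R_X/(z))=0$. Thus $Q$ is MCM.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
The complex:
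\[
0\to Q\to\Hom_R(A,C)\to N\to0
\]
is exact away from $V(J)$. Indeed, in the bases of \eqref{local} the
middle term is $R_X^{b-1}\oplus R_X^c$ and $Q$ is its first summand.
The map $\delta$ sends an element $(g_1,\ldots,g_c)$ of the second
summand to the homomorphism $f_k\mapsto g_k$. This identifies the second
summand with $N$, because the $f_k$ form a regular sequence.

So the kernel of $Q\to\Hom_R(A,C)$, and the kernel and cokernel of
$T\to N$, are supported on $V(J)$. Let $q\ge2$. The local cohomology
$\HH^i_J$ of an MCM module vanishes for $i<q$. By Lemma \ref{mcm} we
get $\HH^0_J(Q)=0$, hence an exact sequence:
\begin{equation}\label{QT}
0\to Q\to\Hom_R(A,C)\to T\to0.
\end{equation}
Its first two terms are MCM, so $\HH^i_J(T)=0$ for $i<q-1$. In
particular $\HH^0_J(T)=0$, and $T\to N$ is injective. Moreover
$\HH^0_J(N)=0$, as $N$ embeds in a free $R_X$-module. Therefore
$N/T=\HH^0_J(N/T)$ embeds in $\HH^1_J(T)$, which is zero if $q\ge3$.
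\end{proof}

\begin{eg}
The rational normal quartic $X\subset\p^4$ is given by a $2\times4$
matrix of linear forms, with $q=2$. Here $\dim T_{-1}=8$, whereas
Riemann--Roch gives $\dim N_{-1}\ge\chi(\sN_{X,\p^4}(-1))=9$. So $q=2$
is not enough for surjectivity.
\end{eg}

\section{Fibres of the map {\it F}}\label{fibres}

\subsection{Pure powers in the canonical module}

Let $\phi:A\to B$ and $\phi':A'\to B'$ be homogeneous matrices with
entries in $\fm$, with the same $c\ge2$, the same $\ell$, and the same
ideal $I$ of height $c$. Call their cokernels $C$ and $C'$. From
\eqref{omega} we get an isomorphism of degree $0$:
\[
\sigma:S^rC'\to S^rC.
\]

\begin{lem}\label{veronese}
If $\delta_\phi$ is surjective, there are non-zero homogeneous elements
$e\in C$ and $e'\in C'$, of equal degree, with $\sigma(e'^{\,r})=e^r$.
\end{lem}

\begin{proof}
Put $U=C/\fm C=B/\fm B$ and $U'=C'/\fm C'=B'/\fm B'$. Modulo $\fm$, the
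map $\sigma$ gives an isomorphism $\bar\sigma:S^rU'\to S^rU$. In
particular $\dim U=\dim U'$.

Let $E'\subset U'$ be a hyperplane. The rank of $A'$ exceeds $\dim U'$,
so there is $\psi'\in\Hom_R(A',B')$ whose reduction modulo $\fm$ has
image $E'$. Choose $\psi$ with $\delta_\phi(\psi)=\delta_{\phi'}(\psi')$,
and let $E\subset U$ be the image of its reduction. Then
$\EN(\phi+\eps\psi)$ and $\EN(\phi'+\eps\psi')$ resolve the same
quotient of $R[\eps]$. A comparison map between them reduces modulo
$\eps$ to one between $\EN(\phi)$ and $\EN(\phi')$. So, by (b), $\sigma$
lifts to an isomorphism of $R[\eps]$-modules:
\[
S^r\cok(\phi'+\eps\psi')\cong S^r\cok(\phi+\eps\psi).
\]
Set $x_0=\cdots=x_n=0$. Then $\phi$ and $\phi'$ vanish, and we find that
$\bar\sigma$ lifts to an isomorphism of $\kk[\eps]$-modules:
\[
\frac{(S^rU')[\eps]}{\eps\,E'\cdot S^{r-1}U'}\cong
\frac{(S^rU)[\eps]}{\eps\,E\cdot S^{r-1}U}.
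\]
Comparing the elements killed by $\eps$ on the two sides, we obtain:
\[
\bar\sigma(E'\cdot S^{r-1}U')=E\cdot S^{r-1}U.
\]
Thus $S^r(U/E)\cong S^r(U'/E')$ has dimension one, and $E$ is a
hyperplane.

Now $E\mapsto E\cdot S^{r-1}U$ is the Veronese embedding
$\p(U)\to\p(S^rU)$. We have shown that $\bar\sigma$ carries one Veronese
variety into the other, hence onto it. The resulting isomorphism
$\p(U')\to\p(U)$ comes from a linear isomorphism $u:U'\to U$. A Veronese
variety is irreducible and spans its ambient space, so $\bar\sigma$ is a
scalar multiple of $S^ru$. After rescaling $u$, we have
$\bar\sigma=S^ru$.

Take $e'\ne0$ in the lowest degree $d$ of $C'$, with class
$\bar e'\in U'$. As $u(\bar e')^r=\bar\sigma(\bar e'^{\,r})$ is non-zero
and homogeneous of degree $rd$, the vector $u(\bar e')$ is homogeneous
of degree $d$. Lift it to $e\in C_d$. Then $\sigma(e'^{\,r})-e^r$ lies
in $\fm\,S^rC$ and has degree $rd$. This is the lowest degree of
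$S^rC\cong S^rC'$, so the difference is zero.
\end{proof}

\subsection{Uniqueness of determinantal representations}

We return to the hypotheses of the theorem.

\begin{lem}\label{unique}
Let $n-c\ge2$ and $\phi\in\bW^\circ$. Every $\phi'\in\bW$ with
$X_{\phi'}=X_\phi$ lies in the $\G$-orbit of $\phi$.
\end{lem}

\begin{proof}
The ideals $I_b(\phi)$ and $I_b(\phi')$ have height $c$, so they are
saturated by (a), hence equal. By row and column operations we may write
$\phi=\phi_0\oplus\id_P$ and $\phi'=\phi'_0\oplus\id_{P'}$, where $P,P'$
are graded free modules and $\phi_0,\phi'_0$ have entries in $\fm$.
Dropping the identity blocks changes neither the cokernels $C,C'$ nor
$I$, $J$, $c$, $\ell$. By \eqref{cone} and Proposition \ref{normal}, the
map $\delta_{\phi_0}$ is surjective. So Lemma \ref{veronese} provides
$e\in C$ and $e'\in C'$ with $\sigma(e'^{\,r})=e^r$.

By \eqref{cone} and Serre's criterion, the graded ring $R_X$ is a normal
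domain. The modules $C$ and $C'$ are MCM, hence reflexive, and they have
rank one by \eqref{omega}. Sending $e$ and $e'$ to $1$ identifies them
with reflexive fractional ideals $\fa$ and $\fa'$, and
$\sigma(e'^{\,r})=e^r$ gives $\fa^r=\fa'^{\,r}$. So $\fa$ and $\fa'$
have the same valuation at each prime of height one, and therefore
$\fa=\fa'$. Since $e$ and $e'$ are homogeneous of equal degree,
$C\cong C'$ as graded modules.

Finally, $\phi_0$ and $\phi'_0$ are minimal presentations: a redundant
column could be deleted, and then $I$ would have height less than $c$.
By uniqueness of minimal presentations they are isomorphic. It follows
that $P\cong P'$, and that $\phi'\in\G\cdot\phi$.
\end{proof}

\subsection{Proof of the main result}

The assertions on the dimension and the singular locus are contained in
Lemma \ref{sing}. Let $n-c\ge1$, $\phi\in\bW^\circ$ and $X=X_\phi$. The
ring $R_X$ has depth at least $2$, so it equals
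$\bigoplus_t\HH^0(X,\OO_X(t))$. The tangent space of the Hilbert scheme
at $[X]$ is thus $\Hom(\tilde I,\OO_X)=N_0$, and by construction the
differential $df_\phi:\bW\to N_0$ is the degree $0$ part of $\delta$.

\smallskip

\eqref{main-i} By \eqref{cone} and Proposition \ref{normal}, the kernel
of $df_\phi$ consists of the vectors $h\phi+\phi g$, with $g,h$ of
degree $0$. These are tangent to the orbit $\G\cdot\phi$, which is
smooth and lies in the fibre of $f$. So orbit and fibre have the same
tangent space and the same dimension at $\phi$. Taking $\phi$ general,
we get:
\[
\dim(\im(F))=\dim(\bW)-\dim(\G\cdot\phi)=\dim(\sY),
\]
and $F$ is generically finite.

\smallskip

\eqref{main-ii} If $n-c\ge2$, then $df_\phi$ is surjective, again by
\eqref{cone} and Proposition \ref{normal}. Near $[X]$, embed the Hilbert
scheme as a closed subscheme of a smooth variety $Z$ with the same
tangent space at $[X]$. As a map to $Z$, the morphism $f$ is smooth at
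$\phi$, hence dominant. So the Hilbert scheme coincides with $Z$ near
$[X]$. This shows that $\sH$ is a single component, smooth at $[X]$, and
that $F$ is dominant. By \eqref{main-i}, $\dim(\sH)=\dim(\sY)$.

\smallskip

\eqref{main-iii} Since $f$ is smooth, the extension
$\kk(\sH)\subset\kk(\bW)$ is separable, and so is the finite
subextension $\kk(\sH)\subset\kk(\sY)$. Its degree is then the number of
points in a general fibre of $F$, which is one by Lemma \ref{unique}.
\qed

\begin{proof}[Proof of the corollary]
The proof of \eqref{main-i} shows that
$\dim(\sY)=\dim(\bW)-\dim\ker(df_\phi)=\dim T_0$. The formula now
follows from \eqref{QT} and the injectivity of $\iota$. In the special
case we have $\dim C_0=b$ and $\dim C_d=b\binom{n+d}{n}-a$, because no
column of $\phi$ is redundant.
\end{proof}

\end{document}
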